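# The critical fractional Neumann problem in bounded domains: the exact range of existence and the location of peaks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $(-\Delta)^su+\lambda u=u^{q-1}$ with the nonlocal Neumann condition in a bounded $C^2$ domain of $\mathbb R^n$, $n\ge2$. For the critical exponent we prove that the Sobolev quotient has a minimizer for every $\lambda>0$ if and only if $1\le 2s\le n-1$. In that range, minimizers concentrate at maxima of the mean curvature as $\lambda\to\infty$. This answers questions of DelaTorre, Dipierro, Pistoia and Valdinoci. For subcritical exponents, minimizers concentrate at maxima of the mean curvature if $s=1/2$, and of the fractional mean curvature if $s<1/2$.

## 1. Introduction

Let $n\ge2$, $0<s<1$, $2^*=2n/(n-2s)$, and let $\Omega\subset\mathbb R^n$ be a bounded $C^2$ domain. Let $K(z)=c_{n,s}|z|^{-n-2s}$ be the kernel of $(-\Delta)^s$. In double integrals we write $K=K(x-y)$ and $\delta u=u(x)-u(y)$. For an open set $D$ and functions on $\mathbb R^n$, put
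$$Q_D=\mathbb R^{2n}\setminus(D^c)^2,\qquad E_D(u,w)=\frac12\iint_{Q_D}\delta u\,\delta w\,K,\qquad E_D(u)=E_D(u,u).$$
For $D=\mathbb R^n_+$ we write $Q_+$ and $E_+$. For $\lambda>0$ and $2<q\le2^*$, let
$$S_{\lambda,q}=\inf_u\frac{E_\Omega(u)+\lambda\int_\Omega u^2}{\|u\|_{L^q(\Omega)}^2},\qquad S_\lambda=S_{\lambda,2^*},\qquad S_+=\inf_u\frac{E_+(u)}{\|u\|^2_{L^{2^*}(\mathbb R^n_+)}}.$$
Let $S_*$ be the corresponding Sobolev constant of $\mathbb R^n$. A suitable multiple of a minimizer for $S_{\lambda,q}$ is a least-energy solution of
$$(-\Delta)^su+\lambda u=u^{q-1}\ \text{ in }\Omega,\qquad \int_\Omega(u(y)-u(x))K(x-y)\,dx=0\ \text{ for }y\notin\overline\Omega .$$
The second equation is the Neumann condition of [DRV].

### Previous results

For the Laplacian and $n\geq 3$, the critical infimum is attained for every $\lambda>0$ (Adimurthi–Mancini [AM], Wang [W]). Minimizers concentrate at maxima of the mean curvature: see Adimurthi–Pacella–Yadava [APY] for the critical case and Ni–Takagi [NT] for the subcritical case.

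For $s<1$, Musina and Nazarov [MN] proved that $S_+$ is attained in some ranges of $s$. The general half-space result is due to DelaTorre, Dipierro, Pistoia and Valdinoci [DDPV, Theorems 1.1 and 1.3]. The strict inequality and the existence of a solution were obtained independently by Cinti, Talluri and Weth [CTW].

**Theorem A.** *One has $0<S_+<S_*$, and $S_+$ is attained.*

The bounded-domain problem is posed in [DDPV, §1.2], where further work on it is announced. The questions are whether $S_+$ is the compactness threshold, when $S_\lambda<S_+$ holds for large $\lambda$, and where minimizers concentrate. The authors expect the classical or the nonlocal mean curvature to enter, depending on $s$.

Gandal and Tyagi [GT] state that $S_\lambda<2^{-2s/n}S_*$, with attainment for large $\lambda$, whenever $n>\max\{4s,(8s+2)/3\}$. They test with standard bubbles. However, a nonconstant function that is even in $x_n$ has $E_+(u)>\frac12E_{\mathbb R^n}(u)$. The quotients of bubbles concentrating at a boundary point therefore tend to a limit above $2^{-2s/n}S_*$, so this test does not give the claim. For $s<1/2$, Theorem 1 disproves the attainment statement.

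Subcritical solutions were constructed in [BMPS], and for general superpositions of operators in [DPSV]. Dipierro, Medina and Valdinoci [DMV] proved uniqueness and nondegeneracy of the half-space ground state for $s$ near $1$, as a step towards boundary concentration. To my knowledge, the location of the concentration point on $\partial\Omega$ was not known for any $s<1$.

### New results

**Theorem 1.** *There is $\lambda^*\in(0,\infty]$ with the following properties.*

- *For $\lambda<\lambda^*$, $S_\lambda<S_+$ and $S_\lambda$ is attained.*
- *For $\lambda\ge\lambda^*$, $S_\lambda=S_+$. For $\lambda>\lambda^*$, it is not attained.*

*Moreover, whatever the shape of $\Omega$,*
$$\lambda^*=\infty\quad\Longleftrightarrow\quad 1\le 2s\le n-1 .$$

Thus the sharp inequality $S_+\|u\|_{L^{2^*}(\Omega)}^2\le E_\Omega(u)+C\|u\|_{L^2(\Omega)}^2$ holds for some $C$ exactly when $s<1/2$, or $n=2$ and $s>1/2$.

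Let $H$ be the mean curvature of $\partial\Omega$, normalized to be $1$ for the unit ball. For $P\in\partial\Omega$ put
$$h_P(t)=\frac12\int_{|y-P|>t}(1_{\Omega^c}-1_\Omega)(y)K(y-P)\,dy .$$
For $s<1/2$, the limit $H_s(P)=h_P(0+)$ is the fractional mean curvature, up to a positive factor.

**Theorem 2.** *Assume that either*

*(a) $q=2^*$ and $1\le2s\le n-1$, or*

*(b) $2<q<2^*$ and $s\le1/2$.*

*Let $\lambda_k\to\infty$, and let $u_k$ be minimizers for $S_{\lambda_k,q}$ with $\|u_k\|_{L^q(\Omega)}=1$. Along a subsequence, $|u_k|^q1_\Omega\,dx$ converges weakly to the Dirac mass at a point $P_0\in\partial\Omega$. This point maximizes $H$ if $s\ge1/2$, and maximizes $H_s$ if $s<1/2$.*

We do not decide attainment at $\lambda=\lambda^*$, nor the location of subcritical peaks for $s>1/2$.

### Method

Minimizers lie in the subspace, also used in [DPSV], of functions whose exterior values are the weighted averages of their interior values. Here the averaging formula gives upper and lower bounds for the exterior values, and those values carry the leading curvature term.

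For $s>1/2$, the sign of that term comes from a conformal identity of Pohozaev–Kazdan–Warner type. As in del Pino–Felmer [dPF], no uniqueness or nondegeneracy is needed. Boundary flattening was used for a related regional problem in [FJX].

## 2. Preliminaries

After a dilation, $\operatorname{diam}\Omega\le1$. The origin will always lie in $\overline\Omega$. Below, $D$ is $\Omega$ or $\mathbb R^n_+$, and $\|\cdot\|_r$ is the $L^r$ norm over the domain in question. Constants never depend on $\varepsilon$, $k$ or the boundary point. Dependence on $\lambda$ is indicated.

Fix $\chi\in C_c^\infty(B_2;[0,1])$ with $\chi=1$ on $B_1$. For a cutoff $\zeta$ write $\zeta_t=\zeta(\cdot/t)$. For $0<\varepsilon\le1$ put
$$\rho(x)=\varepsilon+|x|,\qquad Z(u)=\int_{\mathbb R^n}u^2\rho^{1-2s}(1+|x|)^{-n-1}dx .$$

### 2.1. Exterior values

The Neumann condition says
$$u(y)=\frac{\int_Du(x)K(x-y)\,dx}{\int_DK(x-y)\,dx},\qquad y\notin\overline D.\tag{2.1}$$
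This value minimizes $t\mapsto\int_D(t-u(x))^2K(x-y)\,dx$. So imposing (2.1) does not increase $E_D$, and all minimizers satisfy it. Let $\mathcal M$ be the Hardy–Littlewood maximal operator.

**Lemma 2.1.** *Let $u$ satisfy (2.1). If $D=\mathbb R^n_+$, then $|u|\le C\mathcal M(u1_D)$ a.e. If $D=\Omega$, this holds in $B_2$, and $|u|\le C\|u\|_1$ outside $B_2$.*

*Proof.* Let $d=\operatorname{dist}(y,D)>0$. In the stated ranges $|D\cap B_{2d}(y)|\ge cd^n$, so the denominator in (2.1) is at least $cd^{-2s}$. Summing over dyadic annuli bounds the numerator by $Cd^{-2s}\mathcal M(u1_D)(y)$. For $|y|\ge2$, the values $K(x-y)$, $x\in\Omega$, are mutually comparable. ∎

For $1<r<\infty$, the extension (2.1) is therefore bounded from $L^r(\mathbb R^n_+)$ to $L^r(\mathbb R^n)$, as already shown in [DDPV]. The same holds for weak $L^r$. For $|a|<n$, the weights $\rho^a$ are Muckenhoupt $A_2$ weights, uniformly in $\varepsilon$. Hence for $D=\Omega$,
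$$\int_{\mathbb R^n}\frac{|u|^r}{(1+|x|)^{n+2s}}\le C\|u\|_r^r,\qquad Z(u)\le C\int_\Omega u^2\rho^{1-2s}.\tag{2.2}$$
In particular, $Z(u)\le C\|u\|_2^2$ when $s\le1/2$.

### 2.2. Minimizers

On $\Omega$ we set $S=S_{\lambda,q}$. On $\mathbb R^n_+$ we set $\lambda=0$, $q=2^*$, $S=S_+$, and call minimizers *extremals*. Write
$$F(w)=E_D(w)+\lambda\|w\|_2^2,\qquad \mathcal D(w)=F(w)-S\|w\|_q^2\ge0 .$$
On the half-space the $L^2$ term is absent, and we write $\mathcal D_+$.

Minimizers do not change sign, since otherwise $E_D(|u|)<E_D(u)$. We always normalize them by $u\ge0$ and $\|u\|_q=1$. They satisfy
$$E_D(u,w)+\lambda\int_Duw=S\int_Du^{q-1}w.\tag{2.3}$$

Let $\psi$ be Lipschitz and constant outside a compact set, and put $\Gamma\psi(x)=\int_{\mathbb R^n}(\delta\psi)^2K\,dy$. Then $\Gamma\psi\le C_\psi(1+|x|)^{-n-2s}$, so $\psi u$ has finite energy by §2.1. By scaling,
$$\Gamma\zeta_t(x)\le C_\zeta\, t^n(t+|x|)^{-n-2s}\qquad(\zeta\in C_c^\infty).\tag{2.4}$$
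Test (2.3) with $\psi^2u$, and use $(\delta(\psi u))^2=\delta u\,\delta(\psi^2u)+u(x)u(y)(\delta\psi)^2$. This gives
$$S\|\psi u\|_q^2\le F(\psi u)=S\int_Du^q\psi^2+\mathcal R(u,\psi),\tag{2.5}$$
where
$$0\le\mathcal R(u,\psi):=\frac12\iint_{Q_D}u(x)u(y)(\delta\psi)^2K\le\int u^2\,\Gamma\psi .$$

The weights in (2.4) are bounded in $L^{n/2s}$ and tend to zero uniformly as $t\to\infty$. So (2.5) with $\psi=1-\chi_t$ shows that every extremal $U$ satisfies
$$E_+(U-\chi_tU)\to0\qquad(t\to\infty).\tag{2.6}$$

**Lemma 2.2.** *Let $q=2^*$, let $u$ be a minimizer on $D$, and put $w(x)=\varepsilon^{(n-2s)/2}u(\varepsilon x)$ and $D'=D/\varepsilon$.*

*(i) If $0<\beta<1$ and $\|w\|_{L^q(D'\setminus B_L)}^{q-2}\le\beta/2$, then $\|w\|_{L^{q(1+\beta)/2}(D')}\le C(\beta,L)$.*

*(ii) With $m=\int_Du^{q-1}$, one has $|D\cap\{u>t\}|\le(m/t)^{q/2}$.*

*Proof.* (i) The function $w$ is a minimizer on $D'$, with the same $S$ and with $\lambda\varepsilon^{2s}$ in place of $\lambda$. For $j>0$ let $g(t)=t(t+j)^{\beta-1}$ and $G(t)=t(t+j)^{(\beta-1)/2}$. Then $G^2=tg$ and $\beta G'^2\le g'$, so $\beta(\delta G(w))^2\le\delta w\,\delta g(w)$. Testing with $g(w)$ gives
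$$\beta\|G(w)\|_q^2\le\int_{D'}w^{q-2}G(w)^2\le\int_{D'\cap B_L}w^{q-1+\beta}+\frac\beta2\|G(w)\|_q^2 .$$
Absorb the last term, apply Hölder's inequality, and let $j\to0$.

(ii) Testing with $\min(u,t)$ gives $S\|\min(u,t)\|_q^2\le F(\min(u,t))\le Stm$. ∎

### 2.3. Charts

For $P\in\partial\Omega$ choose Euclidean coordinates centred at $P$ in which $\Omega$ agrees in $B_{4r_0}$ with $\Omega_\varphi=\{x_n>\varphi(x')\}$. Here $r_0\le1/4$ is independent of $P$, and $\varphi=\varphi_P\in C^2(\mathbb R^{n-1})$ satisfies
$$\varphi(0)=0,\qquad\nabla\varphi(0)=0,\qquad|\nabla\varphi|\le\tfrac12,\qquad|D^2\varphi|\le C.$$
The Hessians are equicontinuous at $0$, and $H(P)=\Delta\varphi(0)/(n-1)$. Since $\Omega$ is bounded, $\max H>0$.

In these coordinates $h_P(t)=\int_{|y|>t}(1_{\mathbb R^n_+}-1_\Omega)K(y)\,dy$, and $|(\Omega\triangle\mathbb R^n_+)\cap B_t|\le Ct^{n+1}$. For $s=1/2$ the integral equals $\int_{t<|y'|<r_0}\varphi(y')K(y',0)\,dy'+O(1)$. Hence, uniformly in $P$ as $t\to0$,
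$$h_P(t)=\begin{cases}H_s(P)+O(t^{1-2s}),&s<1/2,\\ (a_nH(P)+o(1))\log(1/t),&s=1/2,\\ O(t^{1-2s}),&s>1/2,\end{cases}\tag{2.7}$$
where $a_n=c_{n,1/2}|\mathbb S^{n-2}|/2$. In particular $H_s$ is continuous.

The map $\Phi(x)=x+\varphi(x')e_n$ preserves volume and changes distances by a factor in $[\frac12,\frac32]$. For $v\in L^2(\mathbb R^n)$ supported in $B_{r_0}$, set $T_Pv=v\circ\Phi^{-1}$. Then $\|T_Pv\|_{L^r(\Omega)}=\|v\|_{L^r(\mathbb R^n_+)}$ for every $r$. A change of variables gives
$$E_\Omega(T_Pv)-E_+(v)=\frac12\iint_{Q_+}(\delta v)^2J+\int_{\mathbb R^n_-}v^2b,\tag{2.8}$$
where
$$J(x,y)=K(\Phi x-\Phi y)-K(x-y),\qquad b(x)=\int(1_\Omega-1_{\Omega_\varphi})(y)K(\Phi x-y)\,dy .$$
The function $b$ is bounded and Lipschitz on $B_{r_0}$, and $|J|\le C\min(1,|x|+|y|)K$.

If $v$ is supported in $B_r$, $r\le r_0$, we separate the pairs in $B_{2r}\times B_{2r}$ from the rest and obtain
$$|E_\Omega(T_Pv)-E_+(v)|\le CrE_+(v)+C_r\|v\|^2_{L^2(\mathbb R^n)}.\tag{2.9}$$

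### 2.4. The compactness threshold

Let $q=2^*$. Concentrating $\chi_tU$ at a boundary point and using (2.6) and (2.9) gives $S_\lambda\le S_+$.

Next, for each $\alpha>0$ there is an inequality of Cherrier type:
$$(S_+-\alpha)\|u\|_q^2\le E_\Omega(u)+C_\alpha\|u\|_2^2.\tag{2.10}$$
To prove it we may assume (2.1). Choose finitely many $\psi_j\in C_c^\infty$ with $\sum\psi_j^2\le1$ and equality on $\overline\Omega$. Each is to be supported either in $\Omega$ or in a small ball centred on $\partial\Omega$. Then $\|u\|_q^2\le\sum\|\psi_ju\|_q^2$.

Estimate the interior terms using $S_*>S_+$, and the boundary terms using (2.9) and (2.2). Finally, for any $\alpha'>0$, Young's inequality and (2.2) give $\sum E_\Omega(\psi_ju)\le(1+\alpha')E_\Omega(u)+C\|u\|_2^2$. This proves (2.10).

Suppose $S_\lambda<S_+$. Let $u$ be the weak limit of a normalized minimizing sequence, and put $a=\|u\|_q^q$. The Brezis–Lieb lemma, compactness in $L^2(\Omega)$ and (2.10) give
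$$S_\lambda\ge S_\lambda a^{2/q}+S_+(1-a)^{2/q}.$$
So $a=1$, and $u$ is a minimizer.

The function $\lambda\mapsto S_\lambda$ is nondecreasing and concave, and testing with constants gives $S_\lambda\le\lambda|\Omega|^{2s/n}$. Put $\lambda^*=\sup\{\lambda:S_\lambda<S_+\}>0$. A minimizer at some $\lambda>\lambda^*$ would give $S_{\lambda'}<S_+$ for $\lambda^*<\lambda'<\lambda$, which is impossible.

This proves Theorem 1 except for the criterion for $\lambda^*=\infty$.

## 3. Two estimates

Put $r_1=r_0/8$ and let $\varepsilon\le r_1$. Call $(x,y)$ *near* if $\frac14\le\rho(y)/\rho(x)\le4$. In that case $|x-y|\le5\rho(x)$. Up to order, all other pairs lie in
$$\mathcal F=\{\rho(y)>4\rho(x)\}.$$
On $\mathcal F$ we have $|x|\le|y|/4$ and $|x-y|\asymp|y|\asymp\rho(y)$. Define
$$N_t(v)=\iint_{Q_+\cap\{\text{near},\ |x|>t\}}\rho(x)(\delta v)^2K .$$
We use the Hardy inequality
$$\iint_{\mathcal F}|f(x)g(y)|\rho(y)^{1-n-2s}\le C\Big(\int f^2\rho^{1-2s}\Big)^{1/2}\Big(\int g^2\rho^{1-2s}\Big)^{1/2}.\tag{3.1}$$
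It follows from Cauchy–Schwarz with the weights $\rho(x)/\rho(y)$ and $\rho(y)/\rho(x)$, since $n\ge2$.

**Lemma 3.1 (flattening).** *If $v\in L^2(\mathbb R^n)$ is supported in $B_{r_0}$ and $E_+(v)<\infty$, then*
$$\Big|E_\Omega(T_Pv)-E_+(v)+\int_{\mathbb R^n_-}v^2h_P(\rho)\Big|\le C\big(N_0(v)+Z(v)\big).$$

*Proof.* In (2.8), near pairs contribute $O(N_0(v))$. The other pairs contribute $\iint_{Q_+\cap\mathcal F}(\delta v)^2J$, and $|J|\le C\rho(y)^{1-n-2s}$ there.

Expand $(\delta v)^2$. The term with $v(y)^2$ is $O(Z(v))$, by integration in $x$. The cross term is $O(Z(v))$ by (3.1). What remains is $\int v^2I$, where
$$I(x)=\int_{A\setminus B_R}J(x,y)\,dy,\qquad R=4\rho(x)-\varepsilon .$$
Here $A=\mathbb R^n$ if $x_n>0$, and $A=\mathbb R^n_+$ if $x_n<0$.

With $a=\varphi(x')-\varphi(y')$ we have $J=a\int_0^1\partial_nK(x-y+tae_n)\,dt$. For $|x|\le|y|/4$ this gives $|\nabla_xJ|\le C|y|^{-n-2s}$. So replacing $J(x,y)$ by $J(0,y)=K(\Phi y)-K(y)$ changes $I$ by $O(\rho^{1-2s})$.

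The set $\Phi(B_R)\triangle B_R$ has measure $O(R^{n+1})$ and lies outside $B_{R/2}$. Also $|(\Phi(A)\triangle A)\cap B_R|\le CR^{n+1}$. Therefore
$$I(x)=\int_{|y|>\rho(x)}(1_{\Phi(A)}-1_A)K(y)\,dy+O(\rho(x)^{1-2s}).$$
For $x_n>0$ the integral vanishes. For $x_n<0$, its sum with $b(0)$ is $-h_P(\rho(x))$. Since $b(x)=b(0)+O(|x|)$, the lemma follows. ∎

Put $\eta=\chi_{2r_1}$ and $\psi_0=1-\chi_{r_1}$. Thus $\psi_0=1$ wherever $\eta\ne1$.

**Lemma 3.2 (localization).** *Let $u$ be a minimizer on $D$, with $P=0\in\partial D$ and $\int_{D\cap B_\varepsilon}u^q\ge\frac12$. Put $v=(\eta u)\circ\Phi$, where $\Phi=\mathrm{id}$ if $D=\mathbb R^n_+$. Put*
$$\Theta=S\varepsilon+Z(u),\qquad\tau(t)=Z(u)^{1/2}Z(u1_{B_t^c})^{1/2}.$$
*Then $v$ is supported in $B_{r_0}$, $Z(v)\le CZ(u)$, and:*

*(a) $\int_D(Su^q+\lambda u^2)\min(\rho,1)+N_0(v)\le C\Theta$;*

*(b) $N_t(v)\le C\tau(t/20)$ for $t\ge20\varepsilon$;*

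*(c) $\mathcal D(\eta u)+F(\psi_0u)\le C\tau(r_1)\le CZ(u)$.*

*Proof.* The first two assertions follow from the properties of $\Phi$.

Let $\psi$ be Lipschitz and constant outside $B_1$, with $|\psi|\le C\rho^{1/2}$ and $|\nabla\psi|\le C\rho^{-1/2}$. For near pairs, $|\delta\psi|\le C|x-y|\rho(x)^{-1/2}$. To see this, use the gradient bound if $|x-y|\le\rho(x)/2$ and the pointwise bound otherwise. Hence
$$\int_{\{y:(x,y)\text{ near}\}}(\delta\psi)^2K\,dy\le C\rho(x)^{1-2s}.\tag{3.2}$$

We claim that
$$\iint|f(x)g(y)|(\delta\psi)^2K\le CZ(f)^{1/2}Z(g)^{1/2}.$$
On $B_2\times B_2$ this follows from (3.2) and (3.1), because $(\delta\psi)^2K\le C\rho(y)^{1-n-2s}$ on $\mathcal F$. If $y\notin B_2$, only $x\in B_1$ contributes. Then $(\delta\psi)^2K\le C|y|^{-n-2s}$, and Cauchy–Schwarz in each variable applies. The case $x\notin B_2$ is symmetric.

Thus $\mathcal R(u,\psi)\le CZ(u)$. If $\psi=0$ on $B_t$, then $\mathcal R(u,\psi)\le C\tau(t)$, since only pairs with a point outside $B_t$ contribute.

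By Hölder's inequality, $S\int_{D\setminus B_\varepsilon}u^q\psi^2\le2^{-(q-2)/q}F(\psi u)$. Absorbing this in (2.5) gives
$$F(\psi u)\le C\Theta,\qquad\text{and}\qquad F(\psi u)\le C\tau(t)\ \text{ if }\psi=0\text{ on }B_t,\ t\ge\varepsilon.\tag{3.3}$$

The choice $\psi=\min(\rho,1)^{1/2}$ bounds the integral in (a).

To bound $N_0$, take $g=\rho^{1/2}$. To bound $N_t$, take $g=\rho^{1/2}(1-\chi_{t/10})$. On the respective domains of integration,
$$\rho(x)(\delta v)^2\le2(\delta(gv))^2+2v(y)^2(\delta g)^2 .$$
The last term is controlled by (3.2), which also holds for $g$. For $N_t$, note that $|y|>t/5$ on the domain of integration. For the first term, (2.8) and $K(\Phi x-\Phi y)\ge cK$ give
$$E_+(gv)\le CE_D(\psi u)+C\|gv\|^2_{L^2(\mathbb R^n)},\qquad\psi=\eta\cdot(g\circ\Phi^{-1}).$$
For $N_t$, this $\psi$ vanishes on $B_{t/20}$. Now (3.3) gives (a) and (b).

Finally, $\|\eta u\|_q^2\ge\|\eta u\|_q^q$ and (2.5) give
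$$\mathcal D(\eta u)\le S\int_Du^q(1-\eta^q)+\mathcal R(u,1-\eta)\le F(\psi_0u)+F((1-\eta)u).$$
So (c) follows from (3.3). ∎

When $D=\Omega$, we can move the localized minimizer to any other point $P^*\in\partial\Omega$ without changing its Lebesgue norms. Thus
$$0\le\mathcal D(T_{P^*}v)=\mathcal D(\eta u)+E_\Omega(T_{P^*}v)-E_\Omega(T_Pv).\tag{3.4}$$
By the two lemmas,
$$\int_{\mathbb R^n_-}v^2\,(h_{P^*}-h_P)(\rho)\le C\Theta.\tag{3.5}$$

## 4. Critical blow-up and nonexistence

Let $q=2^*$, and suppose that $u_k$ are minimizers on $\Omega$ with $1\le\lambda_k\to\infty$. Then $0<S_1\le S_{\lambda_k}\le S_+$ and $\|u_k\|_2\to0$.

Let $\varepsilon_k\in(0,1]$ be the least radius of a ball centred on $\partial\Omega$ that carries half of the measure $u_k^q1_\Omega\,dx$. Let $P_k$ be its centre, and use the chart at $P_k$. Put
$$w_k(x)=\varepsilon_k^{(n-2s)/2}u_k(\varepsilon_kx),\qquad\Omega_k=\Omega/\varepsilon_k .$$
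Along a subsequence, $w_k1_{\Omega_k}\rightharpoonup W$ in $L^q(\mathbb R^n)$.

**Lemma 4.1.** *One has $W\ne0$ and $\varepsilon_k\le CZ(u_k)\to0$, where $Z$ is formed with $\varepsilon=\varepsilon_k$.*

*Proof.* Suppose $W=0$. Since $w_k\ge0$, we have $w_k1_{\Omega_k}\to0$ in $L^1_{\rm loc}$, and hence in $L^2_{\rm loc}$. For $2s<a<n$, Hölder's inequality then gives $\int_{\Omega_k}w_k^2(1+|x|)^{-a}\to0$. By Lemma 2.1 and the weighted maximal inequality,
$$\int_{\mathbb R^n}w_k^2(1+|x|)^{-n-2s}\to0 .$$
So $\mathcal R(u_k,\zeta_{\varepsilon_k})\to0$ for every $\zeta\in C_c^\infty$.

Let $\nu$ be a vague limit of $w_k^q1_{\Omega_k}dx$. By (2.5), $(\int|\zeta|^qd\nu)^{2/q}\le\int\zeta^2d\nu$. Since $\nu(\mathbb R^n)\le1$, every compact set has measure $0$ or $1$. Since $\nu(\overline B_1)\ge\frac12$, the measure $\nu$ is the unit mass at some point $z$.

The ball $B_{\varepsilon_k/4}(\varepsilon_kz)$ thus carries mass tending to $1$. By minimality of $\varepsilon_k$, it does not meet $\partial\Omega$ for large $k$, so it lies in $\Omega$. Take $\zeta\in C_c^\infty(B_{1/4}(z))$ with $\zeta(z)=1$. Then
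$$E_\Omega(\zeta_{\varepsilon_k}u_k)=E_{\mathbb R^n}(\zeta_{\varepsilon_k}u_k)\ge S_*-o(1).$$
Now (2.5) gives $S_*\le S_+$, contradicting Theorem A.

Hence $W\neq0$, so $\int_{B_L}w_k^2\ge c$ for some $L$. This gives $Z(u_k)\ge c\varepsilon_k$. Finally, for $r<q$ close to $q$, (2.2) and Hölder's inequality give $Z(u_k)\le C\|u_k\|_r^2\to0$. ∎

We drop the index $k$. Lemma 3.2 applies, with $\Theta\le CZ(u)\to0$. By part (a), along a subsequence $u^q1_\Omega\,dx$ converges to the Dirac mass at $P_0=\lim P_k$.

We have $S_\lambda\le S_+$ and $\lambda\int_\Omega(1-\eta^2)u^2\le F(\psi_0u)$. So Lemmas 3.1 and 3.2 give
$$\mathcal D_+(v)+\lambda\|u\|_2^2\le\int_{\mathbb R^n_-}v^2h_P(\rho)+CZ(u).\tag{4.1}$$

If $\lambda^*=\infty$, such a sequence of minimizers exists. We now rule this out in the two cases required by Theorem 1.

### The case $s<1/2$

By (2.7) and (2.2), the right side of (4.1) is at most $C\|u\|_2^2$. Thus $\lambda\le C$, a contradiction.

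### The case $n=2$, $s>1/2$

Put $m=\int_\Omega u^{q-1}\le C$. Testing (2.3) with $1$ gives $\|u\|_1\le S_+m/\lambda$. Lemma 2.2(ii) gives $\|u\|_r\le C_rm$ for $r<q/2=1/(1-s)$. By interpolation, $\|u\|_r=o(m)$ for all such $r\geq1$.

Since $s>1/2$, we may choose $4/(3-2s)<r<1/(1-s)$. Then Hölder's inequality gives
$$Z(u)\le C\int_\Omega u^2|x|^{1-2s}\le C\|u\|_r^2=o(m^2).$$
By (4.1) and (2.7), $\mathcal D_+(v)=o(m^2)$. By Lemma 3.2(c),
$$0\le m-\int_{\mathbb R^2_+}v^{q-1}\le C\|\psi_0u\|_q^{q-1}=o(m).$$
Since $\chi=1$ on $B_1$ and $v$ is supported in $B_{1/4}$, we also have
$$E_+(v,\chi)\le C\|v\|_{L^1(\mathbb R^2)}\le CZ(u)^{1/2}=o(m).$$

In the spirit of Brezis and Lieb [BL], we test the half-space inequality with $v+t\chi$, $t>0$. Convexity and $\|v\|_q\le1$ give $\|v+t\chi\|_q^2\ge\|v\|_q^2+2t\int_{\mathbb R^2_+}v^{q-1}$. Therefore
$$0\le\mathcal D_+(v+t\chi)\le o(m^2)-2t\,(S_+m+o(m))+t^2E_+(\chi).$$
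For $t=S_+m/E_+(\chi)$, the right side is eventually negative. This is a contradiction.

## 5. The critical problem for $s=1/2$

### Existence for every $\lambda$

Fix an extremal $U$ with $\int_{B_1\cap\mathbb R^n_+}U^q\ge\frac12$. Put $u=\varepsilon^{-(n-1)/2}U(\cdot/\varepsilon)$ and $v=\eta u$. Then
$$Z(u)=\varepsilon\int U^2(1+\varepsilon|x|)^{-n-1}\ge c\varepsilon .$$
Choose $P^*$ with $H(P^*)>0$. By (2.7), $h_{P^*}(t)\ge c\log(1/t)-C$ for $t\le\frac12$. Apply Lemmas 3.1 and 3.2, and keep only the region $|x|<\sqrt\varepsilon$ in the logarithmic term. This gives
$$E_\Omega(T_{P^*}v)+\lambda\|v\|_2^2-S_+\|v\|_q^2\le-c\,\varepsilon|\log\varepsilon|\int_{\mathbb R^n_-\cap B_{1/\sqrt\varepsilon}}U^2+C_\lambda Z(u).\tag{5.1}$$
It suffices to make the right side negative. By (2.1), $U>0$ in $\mathbb R^n_-$.

If $n\ge3$, then $q/2<2$. Lemmas 2.2(i) and 2.1 give $U\in L^2(\mathbb R^n)$. So $Z(u)\le C\varepsilon$, and we are done.

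If $n=2$, then $q=4$. Lemma 2.2 gives first $U\in L^3(\mathbb R^2_+)$ and then $U\in L^{2,\infty}(\mathbb R^2_+)$. By Lemma 2.1, $U\in L^{2,\infty}(\mathbb R^2)\cap L^4(\mathbb R^2)$. Splitting at the level $U=\varepsilon$ yields $Z(u)\le C\varepsilon|\log\varepsilon|$. So it suffices to prove
$$\int_{\mathbb R^2_-}U^2=\infty.\tag{5.2}$$

Let $f(x)=\mathrm{p.v.}\int_{\{y:(x,y)\in Q_+\}}\delta\chi\,K\,dy$. On $\mathbb R^2_+$ we have $|f|\le C(1+|x|)^{-3}$. On $\mathbb R^2_-$ the same bound holds with the extra factor $1+\log^+(1/|x_2|)$. These bounds also hold for the truncated integrals. So $f\in L^2$, and testing (2.3) with $\chi_R$ gives
$$S_+\int_{\mathbb R^2_+}U^3\chi_R=\int_{\mathbb R^2}U(x)R^{-1}f(x/R)\,dx .$$

Suppose $U\in L^2(\mathbb R^2_-)$. As $R\to\infty$, the part over $\mathbb R^2_-$ tends to zero, because $R^{-1}f(\cdot/R)\rightharpoonup0$ in $L^2$. Put $B=B_{R/2}(-Re_2)$. By (2.1), the part over $\mathbb R^2_+$ is bounded by
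$$CR^2\int_{\mathbb R^2_+}\frac{U}{(R+|x|)^3}\le CR\inf_BU\le C\|U\|_{L^2(B)}\to0 .$$
Thus $\int_{\mathbb R^2_+}U^3=0$, which is absurd. This proves (5.2), and hence $\lambda^*=\infty$.

### Location

Take the sequence of Section 4 and put
$$\Lambda=\int_{\mathbb R^n_-}v^2\log(1/\rho).$$
By (4.1), $\lambda\|u\|_2^2\le C\Lambda+C\|u\|_2^2$. Since $\Theta\le CZ(u)\le C\|u\|_2^2$, we get
$$\Theta=o(\Lambda).\tag{5.3}$$
Suppose $H(P^*)>H(P_0)$ for some $P^*$. By (2.7), for large $k$ we have $h_{P^*}(t)-h_{P_k}(t)\ge c\log(1/t)-C$ for $t\le\frac12$. Then (3.5) gives $\Lambda\le C\Theta$, contradicting (5.3). So $P_0$ maximizes $H$.

## 6. The critical problem for $s>1/2$ and $n\ge3$

### 6.1. Two properties of extremals

The first is a standard application of polarization. We include it because we need it for every extremal.

**Lemma 6.1.** *Every extremal $U$ is radial in $x'$ about some point.*

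*Proof.* Take a hyperplane parallel to $e_n$ that bisects $U^q1_{\mathbb R^n_+}dx$. Let $A$ be one of its sides, let $x\mapsto\bar x$ be the reflection in it, and put $d(x)=U(x)-U(\bar x)$. Let $U^\sharp$ equal $\max(U(x),U(\bar x))$ on $A$ and the corresponding minimum off $A$. Then $\|U^\sharp\|_q=1$, and
$$E_+(U)-E_+(U^\sharp)=2\iint_{Q_+\cap(A\times A)}d^+(x)d^-(y)\big(K(x-y)-K(x-\bar y)\big).$$
By minimality, $d$ has one sign on $A\cap\mathbb R^n_+$. By bisection it vanishes there, and by (2.1) it vanishes everywhere.

Apply this to the directions $e_1,\dots,e_{n-1}$, and translate so that these hyperplanes contain $0$. Then $U(-x',x_n)=U(x',x_n)$. So every hyperplane containing the $x_n$-axis bisects the mass, and is a hyperplane of symmetry. ∎

For a vector field $Y$, define
$$\mathcal B(Y)=\frac12\iint_{Q_+}(\delta U)^2K\Big[\operatorname{div}Y(x)+\operatorname{div}Y(y)-(n+2s)\frac{\delta Y\cdot(x-y)}{|x-y|^2}\Big]-\frac{2S_+}q\int_{\mathbb R^n_+}U^q\operatorname{div}Y .$$
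Put $\omega=1+|x|+|y|$ and $\kappa=\int_{\mathbb R^{n-1}}K(z',1)\,dz'$.

**Lemma 6.2 (conformal identity).** *Suppose that an extremal $U$ satisfies*
$$\iint_{Q_+}\omega(\delta U)^2K+\int_{\mathbb R^n}U^2(1+|x|)^{1-2s}+\int_{\mathbb R^n_+}|x|U^q<\infty.\tag{6.1}$$
*Let $A_P(x')=\frac12D^2\varphi_P(0)x'\cdot x'$. Then $\mathcal B(A_Pe_n)=-\gamma H(P)$, where*
$$\gamma=\frac{(n-2s)\kappa}{2(2s-1)}\int_{\mathbb R^n_-}U^2|x_n|^{1-2s}\,dx\in(0,\infty).$$

*Proof.* By Lemma 6.1, $\mathcal B(\ell(x')e_n)=0$ for affine $\ell$. Averaging over rotations about the axis of symmetry therefore gives $\mathcal B(A_Pe_n)=\frac12H(P)\mathcal B(Y_0)$, where $Y_0=|x'|^2e_n$.

Suppose $Y\in C_c^\infty$ vanishes on $\{x_n=0\}$. For small $t$, the map $\mathrm{id}+tY$ preserves both half-spaces. The derivative of $\mathcal D_+(U\circ(\mathrm{id}+tY)^{-1})$ at $t=0$ is $\mathcal B(Y)$, so $\mathcal B(Y)=0$. By (6.1) and dominated convergence applied to $\chi_RY$, this extends to homogeneous quadratic fields that vanish on $\{x_n=0\}$.

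Hence $\mathcal B(Y_0)=\mathcal B(Y_1)$ for the conformal field $Y_1=|x|^2e_n-2x_nx$. This field satisfies
$$\operatorname{div}Y_1=-2nx_n,\qquad\delta Y_1\cdot(x-y)=-(x_n+y_n)|x-y|^2 .$$
Since $4n/q=2(n-2s)$, we obtain
$$\mathcal B(Y_1)=(n-2s)\Big[2S_+\int_{\mathbb R^n_+}x_nU^q-\frac12\iint_{Q_+}(x_n+y_n)(\delta U)^2K\Big].$$

Because $\frac12<s<1$, we have $\int|x-y|^2K\omega^{-1}dy\le C(1+|x|)^{1-2s}$. So (6.1) and Cauchy–Schwarz show that $|\delta(U^2)|\,|x-y|K$ is integrable on $Q_+$.

Test (2.3) with $\psi U$, where $\psi=x_n\chi_R$, and use
$$2\,\delta U\,\delta(\psi U)=(\psi(x)+\psi(y))(\delta U)^2+\delta(U^2)\,\delta\psi .$$
Letting $R\to\infty$ gives $\mathcal B(Y_1)=(n-2s)E_+(U^2,x_n)$.

For $f=\chi_RU^2\in L^1$ and $t>0$, Fubini's theorem gives
$$\frac12\iint_{Q_+\cap\{|x_n-y_n|>t\}}\delta f\,(x_n-y_n)K=-\frac\kappa{2s-1}\int_{\mathbb R^n_-}f\max(t,|x_n|)^{1-2s}.$$
Indeed, the integral of $(x_n-y_n)K$ in $y$ vanishes by oddness when $x_n>0$. When $x_n<0$, it runs over $y_n>0$ only.

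Let $t\to0$ and then $R\to\infty$, taking $\chi$ radially nonincreasing. On the right use monotone convergence. On the left use dominated convergence, with $|\delta\chi_R|\le C|x-y|/\omega$ for $R\ge1$. We get $\mathcal B(Y_1)=-2\gamma$ with $\gamma$ finite. It is positive by (2.1). ∎

### 6.2. The energy expansion

We treat two sequences together.

**(A)** $D=\mathbb R^n_+$ and $u_k=\varepsilon_k^{-(n-2s)/2}U(\cdot/\varepsilon_k)$, where $\varepsilon_k\to0$ and $U$ is an extremal with at least half of its mass in $B_1$.

**(B)** $D=\Omega$, and $u_k$ is the sequence of Section 4.

Let $v_k$ be as in Lemma 3.2, and put $V_k(x)=\varepsilon_k^{(n-2s)/2}v_k(\varepsilon_kx)$.

**Proposition 6.3.** *Along a subsequence, $\mathcal D(\eta u_k)+\|v_k\|^2_{L^2(\mathbb R^n)}=o(\varepsilon_k)$. Moreover, there is $\gamma>0$ such that, uniformly in $P\in\partial\Omega$,*
$$E_\Omega(T_Pv_k)-E_+(v_k)=-\gamma H(P)\varepsilon_k+o(\varepsilon_k).$$

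*Proof.* **Step 1: $E_+(V_k-U)\to0$ for an extremal $U$.** In case (A) this is (2.6).

In case (B), (4.1), (2.7) and Lemma 3.2(c) give $\mathcal D_+(V_k)\to0$ and $\|V_k\|_q\to1$. Let $U$ be a weak limit in the energy space. The rescaled charts preserve volume and tend to the identity, so $U=W\ne0$ on $\mathbb R^n_+$. With $a=\|U\|_q^q>0$, the Brezis–Lieb lemma gives
$$S_+=E_+(U)+\lim E_+(V_k-U)\ge S_+\big(a^{2/q}+(1-a)^{2/q}\big).$$
Hence $a=1$ and the convergence is strong. We may also assume $V_k\to U$ a.e. in $\mathbb R^n$.

**Step 2: tails.** Drop the index $k$. Since $n-2s>1$ and $2s>1$, we can choose $r<q$ with
$$\max(2,q/2)<r<\frac{2n}{n+1-2s}.$$
Then $\theta:=2s-1-n(1-2/r)$ lies in $(0,2s-1)$.

By Step 1, the rescaled minimizers $w$ are tight in $L^q(D/\varepsilon)$. By Lemma 2.2(i), they are bounded in $L^r(D/\varepsilon)$. Equivalently, $\|u\|_r^2\le C\varepsilon^{1+\theta}$. Lemma 2.1 and Hölder's inequality now give
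$$Z(u1_{B_t^c})\le C\varepsilon(1+t/\varepsilon)^{-\theta},\qquad0\le t\le1.\tag{6.2}$$
Also $\|v\|_{L^2(\mathbb R^n)}^2\le C\|u\|_r^2=o(\varepsilon)$, and Lemma 3.2(c) gives $\mathcal D(\eta u)=o(\varepsilon)$.

We claim that, for $20\le L\le1/\varepsilon$,
$$\iint_{Q_+\setminus(B_L\times B_L)}\omega(\delta V)^2K\le CL^{-\theta/2}.\tag{6.3}$$
For near pairs this follows from Lemma 3.2(b) and (6.2). In the original variables, the other pairs contribute at most
$$\frac C\varepsilon\iint_{\mathcal F\cap\{|y|\ge L\varepsilon\}}\frac{v(x)^2+v(y)^2}{\rho(y)^{n+2s-1}}\le\frac C\varepsilon\int v^2\max(\rho,L\varepsilon)^{1-2s}.$$
Split the last integral at $|x|=\sqrt L\,\varepsilon$ and use (6.2). The result is at most $C(L^{(1-2s)/2}+L^{-\theta/2})$, which proves (6.3).

Fatou's lemma, (6.2), (6.3) and Lemma 3.2(a) show that $U$ satisfies (6.1).

**Step 3: the limit.** Divide (2.8) by $\varepsilon$ and rescale. The term containing $b$ tends to zero. The other term is
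$$\frac12\iint_{Q_+}(\delta V)^2K\,j_\varepsilon,\qquad j_\varepsilon(x,y)=\frac{J(\varepsilon x,\varepsilon y)}{\varepsilon K(\varepsilon x-\varepsilon y)},\qquad|j_\varepsilon|\le C\omega .$$
We have $\varepsilon^{-2}\varphi_P(\varepsilon\,\cdot)\to A_P$ in $C^1_{\rm loc}$, uniformly in $P$. Hence, uniformly on $B_L\times B_L$,
$$j_\varepsilon\to-(n+2s)\frac{(x_n-y_n)(A_P(x')-A_P(y'))}{|x-y|^2}.$$
By Step 1 and (6.3), the integral tends to $\mathcal B(A_Pe_n)$. Lemma 6.2 completes the proof. ∎

### 6.3. Conclusions

Let $P^*$ maximize $H$. In case (A), for any fixed $\lambda$,
$$E_\Omega(T_{P^*}v_k)+\lambda\|v_k\|_2^2-S_+\|v_k\|_q^2=-\gamma H(P^*)\varepsilon_k+o(\varepsilon_k).$$
This is negative for large $k$, so $\lambda^*=\infty$. Together with Sections 2.4, 4 and 5, this proves **Theorem 1**.

In case (B), (3.4) gives
$$0\le-\gamma\big(H(P^*)-H(P_k)\big)\varepsilon_k+o(\varepsilon_k).$$
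Hence $H(P_0)=H(P^*)$. Together with Section 5, this proves **Theorem 2(a)**.

## 7. Subcritical peaks

Let $2<q<2^*$ and $s\le1/2$, and drop the index $k$. Put
$$\ell=\lambda^{-1/2s},\qquad w(x)=\ell^{n/q}u(\ell x),\qquad\Omega_\ell=\Omega/\ell .$$
Then $w$ is a normalized minimizer on $\Omega_\ell$ with parameter $1$ and level $\mu=S_{\lambda,q}\,\ell^{2s-n+2n/q}$.

**Step 1: the level.** The corresponding infimum $\mu_*$ on $\mathbb R^n$ has a positive normalized minimizer $g$ that tends to zero at infinity [FLS]. As in [DMV], translate $g$ far into $\mathbb R^n_+$, so that $\mu_*\int_{\mathbb R^n_-}g^q<\int_{\mathbb R^n_-}g^2$. Then
$$E_+(g)+\int_{\mathbb R^n_+}g^2\le\mu_*-\int_{\mathbb R^n_-}g^2<\mu_*\|g\|^2_{L^q(\mathbb R^n_+)}.$$
Approximate $g$ in $H^s(\mathbb R^n)$ by a function in $C_c^\infty$, rescale by $\ell$, and use (2.9). This gives $\limsup\mu<\mu_*$.

**Step 2: boundary concentration.** We use Lions' concentration-compactness argument. An extension operator bounded on both $L^2(\Omega)$ and $H^s(\Omega)$ gives, after scaling, extensions $\bar w$ of $w|_{\Omega_\ell}$ with $\|\bar w\|^2_{H^s(\mathbb R^n)}\le C\mu$. In particular $\mu\ge c$. Summing the Sobolev inequality over the unit lattice cubes $I$ gives
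$$1=\|w\|_q^q\le C\sup_I\|w\|_{L^q(I\cap\Omega_\ell)}^{q-2}.$$
So we can place the origin at points of $\Omega$ such that, along a subsequence, $w1_{\Omega_\ell}\to W\ne0$ in $L^q_{\rm loc}$.

By (2.2) and (2.4), $\mathcal R(w,\chi_L)\le CL^{-2s}$ when $L\ell\le1$. Pass to the limit in (2.5), and then let $L\to\infty$. This gives $\|W\|_q^2\le\|W\|_q^q$, so $\|W\|_q=1$.

Suppose $\operatorname{dist}(0,\partial\Omega_\ell)\to\infty$ along a subsequence. Then $\chi_Lw$ is eventually supported in $\Omega_\ell$, and (2.5) gives
$$\mu_*\|\chi_LW\|_q^2\le\limsup\mu+CL^{-2s}.$$
For large $L$ this contradicts Step 1.

We may therefore take the origin at points $P_k\in\partial\Omega$, with $P_k\to P_0$. The mass concentrates at $P_0$, and Lemma 3.2 applies with $\varepsilon=L_0\ell$ for some fixed $L_0$.

**Step 3: location.** Put $M=S_{\lambda,q}/\lambda=\mu\ell^{n-2n/q}$, so that $\|u\|_2^2\le M$. Since $W\ne0$, formula (2.1) gives $w\ge c$ on $B_1(-3e_n)$. Hence
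$$\int_{\mathbb R^n_-\cap B_{4\ell}}v^2\ge cM,\qquad\Theta=L_0M\ell^{1-2s}+Z(u)\le CM.\tag{7.1}$$

If $s=1/2$, then $\Lambda\ge cM|\log\ell|$. So (5.3) holds, and the argument following it shows that $P_0$ maximizes $H$.

If $s<1/2$, Lemma 3.2(a) gives $\int_\Omega u^2\rho\le CM/\lambda$. By (2.2) and Hölder's inequality, $Z(u)\le CM\lambda^{2s-1}$. Thus $\Theta=o(M)$. Let $P^*$ maximize $H_s$. By (3.5) and (2.7),
$$\big(H_s(P^*)-H_s(P_k)\big)\int_{\mathbb R^n_-}v^2\le C\Theta=o(M).$$
By (7.1), $H_s(P_0)=H_s(P^*)$. This proves **Theorem 2(b)**. ∎
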